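# The quantum graph limit of a strong δ-interaction on a planar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $H_\beta=-\Delta-\beta\delta(\cdot-\Gamma)$ in $L^2(\mathbb R^2)$, where $\Gamma$ is an arbitrary finite graph whose $C^3$ edges meet at nonzero angles. We prove that $H_\beta+\beta^2/4$ converges to a quantum graph Hamiltonian as $\beta\to\infty$, and we determine its vertex conditions. They are of Dirichlet type for almost every choice of the angles. At resonant vertices, which occur in every degree greater than one, they are not, and they involve the curvatures of the edges. We also count the negative eigenvalues of $H_\beta$ with a bounded remainder.

## 1. Introduction

The subject of this paper is the Schrödinger operator with a $\delta$-interaction on a graph. Let $\Gamma\subset\mathbb R^2$ be a finite union of edges $\Gamma_e:[0,L_e]\to\mathbb R^2$, each an injective $C^3$ curve parametrized by arc length. Their endpoints are called vertices. We assume that different edges meet only at common endpoints, and that the unit tangents of the edges leaving any one vertex are distinct. Put $L=\sum_eL_e$. The signed curvature is defined by $\Gamma_e''=\gamma_en_e$, where $n_e$ is $\Gamma_e'$ rotated by $\pi/2$. For $\beta>0$, let $H_\beta$ be the self-adjoint operator generated by the form
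$$q_\beta(u,u)=\|\nabla u\|^2_{L^2(\mathbb R^2)}-\beta\int_\Gamma|u|^2\,dS,\qquad u\in H^1(\mathbb R^2).\tag{1.1}$$
Its essential spectrum is $[0,\infty)$ by [2, Theorem 3.1]. Let $\lambda_1(\beta)\le\lambda_2(\beta)\le\dots$ be its negative eigenvalues. We look for the operator on $\Gamma$ that governs them as $\beta\to\infty$.

A *star* is a union $\Sigma$ of rays $\mathbb R_+\omega_j$, where $\omega_j=(\cos\theta_j,\sin\theta_j)$ and
$$(\theta_1,\dots,\theta_d)\in\Theta_d:=\{\theta_1<\dots<\theta_d<\theta_1+2\pi\}.$$
Let $H(\Sigma)$ be given by (1.1) with $\Gamma=\Sigma$ and $\beta=2$. Its essential spectrum is $[-1,\infty)$ and its discrete spectrum is finite [6, 13]. Put $J(x)=\pi^{-1}K_0(|x|)$, where $K_0$ is the Macdonald function. We denote by $\mathcal N(\Sigma)$ the space of bounded solutions $f=(f_1,\dots,f_d)$ of
$$f=R_\Sigma f,\qquad (R_\Sigma f)_j(s)=\sum_{l=1}^d\int_0^\infty J(s\omega_j-t\omega_l)f_l(t)\,dt.\tag{1.2}$$
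They are the traces of the bounded solutions of $-\Delta u-2\delta(\cdot-\Sigma)u=-u$. We shall prove that each $f\in\mathcal N(\Sigma)$ has a limit $f(\infty)\in\mathbb R^d$ and is determined by it. These limits form a subspace $\mathcal R(\Sigma)\subset\mathbb R^d$. We call $\Sigma$ *resonant* if $\mathcal R(\Sigma)\neq\{0\}$.

Orient the edges at a vertex $v$ away from it, and let $\omega_j,n_j,\gamma_j$ be their tangents, normals and curvatures at $v$. The tangents define a star $\Sigma_v$, and we set
$$\mathfrak b_v(f,g)=-\sum_{j\ne l}\int_0^\infty\!\!\int_0^\infty\nabla J(s\omega_j-t\omega_l)\cdot(\gamma_js^2n_j-\gamma_lt^2n_l)\,f_j(s)g_l(t)\,ds\,dt.\tag{1.3}$$
For a function $\varphi$ on $\Gamma$, let $\varphi(v)$ and $\varphi'(v)$ be the vectors of its boundary values and outgoing derivatives at $v$. We define $S$ as the operator in $L^2(\Gamma)$ generated by the form
$$\mathfrak s(\varphi,\varphi)=\sum_e\int_0^{L_e}\Big(|\varphi_e'|^2-\frac14\gamma_e^2|\varphi_e|^2\Big)ds+\sum_v\mathfrak b_v(\psi_v^\varphi,\psi_v^\varphi)\tag{1.4}$$
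with the domain
$$Q=\Big\{\varphi\in\bigoplus_eH^1((0,L_e));\ \ \varphi(v)\in\mathcal R(\Sigma_v)\text{ for all }v\Big\}.$$
Here $\psi^\varphi_v\in\mathcal N(\Sigma_v)$ is the solution with limit $\varphi(v)$. Thus $S$ has Dirichlet conditions at every non-resonant vertex. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $S$, and let $E_1\le\dots\le E_\nu$ be those of $\bigoplus_vH(\Sigma_v)$ below $-1$. Finally, define $\mathcal J_\beta:L^2(\Gamma)\to L^2(\mathbb R^2)$ by
$$(\mathcal J_\beta\varphi)(x)=(\beta/2)^{3/2}\int_\Gamma J\big(\tfrac\beta2(x-y)\big)\varphi(y)\,dS(y).$$
We prove three theorems.

**Theorem 1.** *As $\beta\to\infty$, we have*
$$\lambda_j(\beta)=\tfrac14E_j\beta^2+\mathcal O(\beta)\qquad\text{for }1\le j\le\nu,\tag{1.5}$$
$$\lambda_{\nu+n}(\beta)=-\tfrac14\beta^2+\mu_n+\mathcal O(\beta^{-1})\qquad\text{for each }n\ge1.\tag{1.6}$$
*Moreover, $\mathcal J_\beta^*\mathcal J_\beta\to I$ strongly, and for $z\in\mathbb C\setminus\mathbb R$,*
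$$\big\|(H_\beta+\tfrac14\beta^2-z)^{-1}-\mathcal J_\beta(S-z)^{-1}\mathcal J_\beta^*\big\|\to0.\tag{1.7}$$

**Theorem 2.** (i) *No operator $H(\Sigma)$ has an eigenvalue in $[-1,\infty)$.*

(ii) *For every $d$, the resonant stars form the zero set of a nonzero real-analytic function on $\Theta_d$. In particular, this set is closed and has measure zero.*

(iii) *There are angles $\pi=\vartheta_0>\vartheta_1>\dots$, tending to zero, such that two rays with opening $\theta\in(0,\pi]$ are resonant if and only if $\theta=\vartheta_n$ for some $n$. In that case $\mathcal R(\Sigma)=\mathbb R(1,1)$. For $\vartheta_n\le\theta<\vartheta_{n-1}$, the operator $H(\Sigma)$ has exactly $n$ eigenvalues.*

(iv) *For $d\ge2$, every continuous path in $\Theta_d$ along which $\theta_2-\theta_1\to0$ contains infinitely many resonant stars.*

Let $N(A,E)$ denote the dimension of the spectral subspace of $A$ for $(-\infty,E)$.

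**Theorem 3.** *There is a constant $C$, depending only on $\Gamma$, such that*
$$\Big|N(H_\beta,E)-\frac L\pi\sqrt{(\beta^2/4+E)_+}\Big|\le C\qquad\text{for all }\beta>0,\ E\le0.\tag{1.8}$$
*In particular, $\sharp\sigma_{\rm d}(H_\beta)=\frac L{2\pi}\beta+\mathcal O(1)$.*

Exner and Yoshitomi [8] found the eigenvalue asymptotics for a smooth loop and counted its eigenvalues with an error $\mathcal O(\log\beta)$. The extension to curves with angles and to graphs with branchings is among the open problems of the review [4]. Open arcs were treated in [7]. Cusps, which we exclude, produce a different asymptotics [9]. The closest result to ours is due to Benhellal, Körner and Pankrashkin [1], who adapted the analysis of Robin polygons in [12]. For closed curves with corners they proved (1.5) with an error $\mathcal O(\beta^{4/3})$. They also proved (1.6), with Dirichlet conditions and an error $\mathcal O(\beta^{-1/2}\log\beta)$, under a non-resonance hypothesis which they verified for right and obtuse corners. They asked whether resonant angles exist, and Remark 3.2 answers this question. To our knowledge, no limit operator was known for graphs with branchings.

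The principle that threshold solutions determine the vertex conditions comes from the theory of thin networks [11, 16]. For a bent waveguide, it was observed in [3] that a first-order perturbation of a resonance adds a point interaction. Our main tool is the Birman–Schwinger operator on $\Gamma$ (cf. [2, 5]), which we treat as a nonlocal one-dimensional Schrödinger operator. Threshold eigenvalues would spoil the limit, and we exclude them by a positivity argument in the Kontorovich–Lebedev representation. Lyalinov has used this representation to construct eigenfunctions for interactions on rays (see [14]). The complex continuation in the proof of Theorem 2 (ii) is modelled on Thomas [17]. The proof of Theorem 3 refines the bracketing of [8].

## 2. Proof of Theorem 1

Functions are real unless stated otherwise. For a symmetric form we write $\mathfrak a[f]=\mathfrak a(f,f)$. We denote by $\operatorname{ind}\mathfrak a$ the maximal dimension of a subspace on which $\mathfrak a$ is negative definite, and use the same notation for operators. Put
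$$\varepsilon=2/\beta,\qquad\Gamma^\varepsilon=\varepsilon^{-1}\Gamma.$$
Then $H_\beta$ is unitarily equivalent to $\varepsilon^{-2}H(\Gamma^\varepsilon)$, where $H(\Gamma^\varepsilon)$ has coupling constant $2$. The letters $C,c$ denote positive constants independent of $\varepsilon$.

Let $G$ be a star or $\Gamma^\varepsilon$. For $k>0$, let $R_{G,k}$ be the operator in $L^2(G)$ with kernel $J(k(x-y))$, and put $P_kf=\int_GJ(k(\cdot-y))f(y)\,dS(y)$. We recall the Birman–Schwinger principle.

**Lemma 2.1.** *We have $N(H(G),-k^2)=\operatorname{ind}(I-R_{G,k})$. Restriction to $G$ maps $\ker(H(G)+k^2)$ bijectively onto $\ker(I-R_{G,k})$, with inverse $P_k$. The form norm of $H(\Gamma^\varepsilon)$ is equivalent to the $H^1$ norm uniformly in $\varepsilon$.*

*Proof.* The length of $G$ in a disc of radius $r$ is at most $Cr$, so the Schur test gives $\|R_{G,k}\|\le C/k$. Equip $H^1(\mathbb R^2)$ with the norm $(\|\nabla u\|^2+k^2\|u\|^2)^{1/2}$. Since $\frac12J(k\,\cdot)$ is the fundamental solution of $-\Delta+k^2$, the trace map $\iota$ satisfies $2\iota^*=P_k$ and $2\iota\iota^*=R_{G,k}$. The form of $H(G)+k^2$ is represented by $I-2\iota^*\iota$. The first two claims follow because $\iota^*\iota$ and $\iota\iota^*$ are unitarily equivalent off their kernels. The last one follows by taking $k$ large. ∎

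As a function on $\mathbb R$, $J$ has the Fourier transform $(1+p^2)^{-1/2}$. Hence $\int J\,ds=\int s^2J\,ds=1$. We extend functions on an interval by zero and define
$$\|f\|_*^2=\frac12\iint_{\mathbb R^2}J(s-t)\,(f(s)-f(t))^2\,ds\,dt.$$
For $f\in L^2$ this equals $\|f\|^2-(J*f,f)$. We also have $\|f\|_*^2\le\|f\|^2$ and $\|f\|^2_*\le\frac12\|f'\|^2$.

**Lemma 2.2.** *Let $2\le\ell\le\infty$, and let $f\in L^2_{\rm loc}(\mathbb R)$ vanish outside $(0,\ell)$, with $\|f\|_*<\infty$. Then $f=f_1+f_2$, where both terms vanish outside $(0,\ell)$, $f_1\in H^1_{\rm loc}(\mathbb R)$, and*
$$\|f_1'\|+\|f_2\|+\|(1+s)^{-1}f\|\le C\|f\|_*\tag{2.1}$$
*with $C$ independent of $\ell$.*

*Proof.* Put $\bar f(s)=\int_{s-1}^sf(t)\,dt$. Then
$$|f(s)-\bar f(s)|^2+|\bar f'(s)|^2\le3\int_{s-1}^s\big(|f(s)-f(t)|^2+|f(t)-f(s-1)|^2\big)dt.$$
Since $J\ge J(1)$ on $[-1,1]$, we get $\|f-\bar f\|+\|\bar f'\|\le C\|f\|_*$. If $\ell=\infty$, take $f_1=\bar f$. Otherwise $|\bar f(\ell)|\le\|\bar f'\|$ because $\bar f(\ell+1)=0$, and we take $f_1=\bar f-\bar f(\ell)(s-\ell+1)_+$ on $(0,\ell)$. Hardy's inequality for $f_1$ bounds the last term in (2.1). ∎

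Let $\mathcal E$ be the space of such functions for $\ell=\infty$. By (2.1) and Fatou's lemma it is a Hilbert space. It contains the constants on $\mathbb R_+$. Cutting off $f_1$ and $f_2$ shows that compactly supported functions are dense in it. For a star $\Sigma$, define on $\mathcal E^d$ the form
$$\mathfrak t_\Sigma(f,g)=\sum_{j\ne l}\iint J(s\omega_j-t\omega_l)f_j(s)g_l(t)\,ds\,dt.$$
For $j\neq l$ we have $|s\omega_j-t\omega_l|\ge c(s+t)$, and therefore
$$(1+s)(1+t)J(s\omega_j-t\omega_l)\in L^2(\mathbb R_+^2).\tag{2.2}$$
Thus $\mathfrak t_\Sigma$ is represented by a self-adjoint Hilbert–Schmidt operator $T_\Sigma$ in $\mathcal E^d$. For $f\in\mathcal E^d$ and compactly supported $g$, and also for $f,g\in L^2$, we have
$$((I-R_\Sigma)f,g)=((I-T_\Sigma)f,g)_*.\tag{2.3}$$
Let $\mathcal M(\Sigma)$ be the span of the eigenvectors of $T_\Sigma$ with eigenvalues greater than $1$. Lemma 2.1, (2.3) and density give
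$$\dim\mathcal M(\Sigma)=N(H(\Sigma),-1).\tag{2.4}$$

**Lemma 2.3.** *We have $\mathcal N(\Sigma)=\ker(I-T_\Sigma)$. Every $f\in\mathcal M(\Sigma)\oplus\mathcal N(\Sigma)$ satisfies $f(s)=f(\infty)+\mathcal O(e^{-cs})$. For $k>1$, every $f\in\ker(I-R_{\Sigma,k})$ is $\mathcal O(e^{-cs})$.*

*Proof.* Let $f$ be an eigenvector of $T_\Sigma$ with eigenvalue $\kappa\ge1$, or a bounded solution of (1.2), in which case we put $\kappa=1$. In both cases $f/(1+s)\in L^2$. The function $h=f_j-J*f_j$ equals $-J*f_j$ for $s<0$, and
$$h(s)=\kappa^{-1}\sum_{l\ne j}\int_0^\infty J(s\omega_j-t\omega_l)f_l(t)\,dt\qquad\text{for }s>0.$$
Hence $|h(s)|\le Ce^{-c|s|}$. We have
$$\big(1-(1+p^2)^{-1/2}\big)^{-1}=1+\frac2{p^2}+\frac1{1+\sqrt{1+p^2}}.$$
By the Paley–Wiener theorem, the last term is the Fourier transform of a function $\rho$ with $e^{|s|/2}\rho\in L^2$. The tempered solutions of $g=J*g$ are affine. Consequently
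$$f_j=h-|\cdot|*h+\rho*h+\text{an affine function},$$
so $f_j(s)=a+bs+\mathcal O(e^{-cs})$ on $\mathbb R_+$. Since $f/(1+s)\in L^2$, we have $b=0$. Thus $f$ is bounded and belongs to $\mathcal E^d$, and (2.3) gives the first two claims.

For $k>1$ the same argument applies to the inverse symbol $1+(\sqrt{k^2+p^2}-1)^{-1}$, which is analytic in a strip around $\mathbb R$. ∎

We next show that the limit $f(\infty)$ determines $f\in\mathcal N(\Sigma)$. Put $\rho_\theta(s,t)=(s^2+t^2-2st\cos\theta)^{1/2}$. We use the classical formulae [10, 6.794.1 and 6.576.4]
$$K_0(\rho_\theta(s,t))=\frac2\pi\int_0^\infty K_{i\tau}(s)K_{i\tau}(t)\cosh((\pi-\theta)\tau)\,d\tau,\qquad0<\theta<2\pi,$$
$$\int_0^\infty K_{i\tau}(s)K_{i\sigma}(s)\,ds=\frac{\pi^2}{2(\cosh\pi\tau+\cosh\pi\sigma)}.\tag{2.5}$$
For $f\in L^2(\mathbb R_+)$, let $\tilde f(\tau)=\int_0^\infty fK_{i\tau}\,ds$. By (2.5), $\int|fK_{i\tau}|\,ds\le C\|f\|(\cosh\pi\tau)^{-1/2}$. So Fubini's theorem gives
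$$\iint J(\rho_\theta(s,t))f(s)g(t)\,ds\,dt=\frac2{\pi^2}\int_0^\infty\cosh((\pi-\theta)\tau)\,\tilde f(\tau)\tilde g(\tau)\,d\tau.\tag{2.6}$$
This holds for $\theta=0$ as well. Indeed, for $f=g$ we let $\theta\downarrow0$, using dominated convergence on the left and monotone convergence on the right, and then we polarize.

**Proposition 2.4.** *$H(\Sigma)$ has no eigenvalue in $[-1,\infty)$. The map $f\mapsto f(\infty)$ is injective on $\mathcal N(\Sigma)$.*

*Proof.* The second claim follows from the first by Lemmas 2.1 and 2.3. Let $H(\Sigma)u=Eu$ with $u\neq0$. Then $u_t=u(t\,\cdot)$ is an eigenfunction for the coupling $2t$ and the energy $t^2E$. Testing the two equations with $u_t$ and $u$ and eliminating the integral over $\Sigma$, we get $(\nabla u,\nabla u_t)=-tE(u,u_t)$ for $t\ne1$. Letting $t\to1$ shows that $E<0$.

Suppose that $E=-k^2$ with $0<k\le1$. Lemma 2.1 and a dilation give a nonzero $f\in L^2(\mathbb R_+)^d$ with $kf=R_\Sigma f$. For $x=\cosh\pi\tau>1$, put
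$$h(x)=\tilde f(\tau)\in\mathbb R^d,\qquad w_{jl}(x)=\frac{\cosh((\pi-|\theta_j-\theta_l|)\tau)}{\sinh\pi\tau},\qquad g=wh.$$
The matrix $w(x)$ is positive definite, because
$$w_{jl}(x)=\frac\tau\pi\sum_{m\in\mathbb Z}\frac{e^{im(\theta_j-\theta_l)}}{\tau^2+m^2}.$$
It is $\mathcal O((x-1)^{-1/2})$ near $x=1$, and $w(x)=I+\mathcal O(x^{-\delta})$ at infinity for some $\delta>0$. We have $|h(x)|\le Cx^{-1/2}$, and $h\in L^2((1,\infty))$ by (2.6) with $\theta=0$. Pairing $kf=R_\Sigma f$ with $K_{i\sigma}$ and using (2.5) and (2.6), we obtain
$$kh(x)=\frac1\pi\int_1^\infty\frac{g(y)}{x+y}\,dy.\tag{2.7}$$

We claim that $h(x)=\mathcal O(x^{-2})$. Extend $h$ to $(0,1)$ by (2.7), where it is bounded, and extend $g$ by zero. Put
$$U(t)=e^{t/2}h(e^t),\qquad V(t)=e^{t/2}(g-h)(e^t).$$
Then $U\in L^2(\mathbb R)\cap L^\infty(\mathbb R)$. The function $V$ is locally integrable, is $\mathcal O(e^{t/2})$ for $t<0$, and satisfies $|V|\le Ce^{-\delta t}|U|$ for $t>1$. Equation (2.7) says that $kU$ is the convolution of $U+V$ with $(2\pi\cosh\frac t2)^{-1}$, whose Fourier transform is $1/\cosh\pi p$. Hence, with $\hat U(p)=\int e^{-ipt}U\,dt$,
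$$\hat U(p)=\frac{\hat V(p)}{k\cosh\pi p-1}.$$
Assume that $U=\mathcal O(e^{-\sigma t})$ as $t\to\infty$ for some $\sigma\ge0$. Then $\hat V$ is analytic for $-\frac12<\operatorname{Im}p<\sigma+\delta$ and bounded in closed substrips. Since $k\le1$, all zeros of the denominator in $|\operatorname{Im}p|<2$ are real. They are not poles of $\hat U$, because $\hat U\in L^2(\mathbb R)$. Shifting the contour in the inversion formula gives $U=\mathcal O(e^{-\sigma't})$ for every $\sigma'<\min\{\sigma+\delta,2\}$. Starting from $\sigma=0$, we reach $\sigma=\frac32$ in finitely many steps. This proves the claim.

It follows that $g\in L^1$. Multiplying (2.7) by $x$ and letting $x\to\infty$, we find $\int g\,dy=0$. Symmetrizing in $x$ and $y$, we conclude that
$$k\int_1^\infty x\,h\cdot wh\,dx=\frac1\pi\iint\frac x{x+y}\,g(x)\cdot g(y)\,dx\,dy=\frac1{2\pi}\Big|\int g\,dy\Big|^2=0.$$
Since $w$ is positive definite, $h=0$. By (2.6), $k\|f\|^2=(R_\Sigma f,f)=0$, a contradiction. ∎

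The operator $S$ is now well defined, and we turn to $\Gamma^\varepsilon$. Fix $\Lambda>0$. For $|\lambda|\le\Lambda$, put
$$k=(1-\varepsilon^2\lambda)^{1/2},\quad A=I-R_{\Gamma^\varepsilon,k},\quad\mathfrak s_\lambda=\mathfrak s-\lambda(\cdot,\cdot),\quad\mathcal L=-\frac{d^2}{ds^2}-\frac{\gamma_e^2}4-\lambda.$$
Lemma 2.1 gives
$$N(H_\beta,-\tfrac14\beta^2+\lambda)=\operatorname{ind}A.\tag{2.8}$$
All estimates below hold for small $\varepsilon$, uniformly in $|\lambda|\le\Lambda$. An index $v$ refers to the star $\Sigma_v$.

Fix a small $L_*<\frac13\min_eL_e$ and put $\ell=L_*/\varepsilon$. For $f\in L^2(\Gamma^\varepsilon)$, let $f^v$ consist of the restrictions of $f$ to the initial segments $0<s<\ell$ of the edges at $v$, extended by zero. Let $r(x)$ be the arc length from $x$ to the nearer end of its edge, and put $\|f\|_*^2=\sum_e\|f_e\|_*^2$. From (2.1) we get
$$\|(1+r)^{-1}f\|+\|e^{-cr}f\|_{L^1}+\varepsilon\|f\|+\varepsilon^{3/2}\|f\|_{L^1}\le C\|f\|_*.\tag{2.9}$$

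**Lemma 2.5.** *We have*
$$(Af,g)=(f,g)_*-\sum_v\mathfrak t_v(f^v,g^v)+\frac\varepsilon2\sum_v\mathfrak b_v(f^v,g^v)-\varepsilon^2((V_1+V_2)f,g).\tag{2.10}$$
*The operator $V_1$ acts on each edge separately, and the kernels satisfy*
$$|V_1(s,t)|\le Ce^{-c|s-t|},\qquad|V_2(x,y)|\le Ce^{-c(r(x)+r(y))},$$
$$\int V_1(s,t)\,dt=\frac\lambda2+\frac{\gamma_e(\varepsilon s)^2}8+\mathcal O(\varepsilon+e^{-cr(s)}).$$

*Proof.* We use the bounds $|\nabla^mJ(z)|\le C|z|^{-m}e^{-|z|/2}$ for $m=1,2$.

Let $x(s),x(t)$ lie on one edge, and put $\tau=|s-t|$. The squared chord is the double integral of the cosine of the angle between the tangents. Since $\gamma_e$ is Lipschitz, this gives $k|x(s)-x(t)|=\tau(1-\eta)$ with
$$\eta=\varepsilon^2\Big(\frac\lambda2+\frac{\gamma_e(\varepsilon s)^2\tau^2}{24}\Big)+\mathcal O(\varepsilon^3(1+\tau)^3).$$
The injectivity of $\Gamma_e$ gives $c\le1-\eta\le2$. Hence
$$\varepsilon^2V_1(s,t):=J(\tau(1-\eta))-J(\tau)=-\eta\tau J'(\tau)+\mathcal O(\eta^2e^{-c\tau}).$$
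The claims on $V_1$ follow, since $-2\int_0^\infty\tau J'\,d\tau=1$ and $-2\int_0^\infty\tau^3J'\,d\tau=3$.

Let $x_j(s),x_l(t)$ lie on different edges at $v$, with $s,t<\ell$, and put $z=s\omega_j-t\omega_l$. Then
$$k(x_j(s)-x_l(t))-z=\frac\varepsilon2(\gamma_js^2n_j-\gamma_lt^2n_l)+\mathcal O\big(\varepsilon^2(s+t)(1+s+t)^2\big).$$
For small $L_*$ this vector has length at most $|z|/2$. Taylor expansion of $J$ at $z$ yields the terms $\mathfrak t_v$ and $\mathfrak b_v$, with a remainder $\mathcal O(\varepsilon^2e^{-c(s+t)})$.

Any other pair of points on different edges is at distance at least $c/\varepsilon$. Since $r\le C/\varepsilon$, its contribution can be included in $V_2$. ∎

Let $W\subset L^2(\Gamma)$ be spanned by the functions $\sin(\pi is/L_e)$, $1\le i\le m$, on the individual edges. We introduce the spaces
$$Q_0=\Big\{\varphi\in\bigoplus_eH^1_0((0,L_e));\ \varphi\perp W\Big\},$$
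$$Y=\big\{g\in L^2(\Gamma^\varepsilon);\ g(\cdot/\varepsilon)\perp W,\ \ \mathfrak t_v(\psi,g^v)=0\text{ for all }v\text{ and }\psi\in\mathcal M_v\oplus\mathcal N_v\big\}.$$
The last condition says that $g^v$ is orthogonal to $\mathcal M_v\oplus\mathcal N_v$ with respect to $(\cdot,\cdot)_*$.

**Lemma 2.6.** *One can fix $m$ so that $\mathfrak s_\lambda[\varphi]\ge\frac12\|\varphi'\|^2$ on $Q_0$ and $(Ag,g)\ge c\|g\|_*^2$ on $Y$.*

*Proof.* The first inequality holds for large $m$, because $\|\varphi\|\le Cm^{-1}\|\varphi'\|$ on $Q_0$.

Choose $\kappa\in(0,1)$ such that $T_v\le\kappa$ on $(\mathcal M_v\oplus\mathcal N_v)^\perp$ for every $v$. Take $\varepsilon_n\to0$ and corresponding $g_n\in Y$ with $\|g_n\|_*=1$. By (2.9), along a subsequence $g_n^v/(1+s)$ converges weakly in $L^2$ to some $G^v/(1+s)$. Restrict the double integrals defining $\|g_n\|_*^2$ to squares of a fixed size centred at the ends of the edges. These squares are disjoint for large $n$. Using weak lower semicontinuity and then enlarging the squares, we get $\sum_v\|G^v\|_*^2\le1$. By (2.2), $G^v\perp\mathcal M_v\oplus\mathcal N_v$ and
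$$\sum_v\mathfrak t_v[g_n^v]\to\sum_v\mathfrak t_v[G^v]\le\kappa.$$
Therefore $\sum_v\mathfrak t_v[g^v]\le(\kappa+o(1))\|g\|_*^2$ uniformly on $Y$.

On each edge, write $g=g_1+g_2$ as in Lemma 2.2. Projecting off the first $m$ sines leaves $g$ unchanged, so
$$\varepsilon\|g\|\le Cm^{-1}\|g_1'\|+\varepsilon\|g_2\|\le C(m^{-1}+\varepsilon)\|g\|_*.$$
Now (2.9) and (2.10) give $(Ag,g)\ge(1-\kappa-Cm^{-2}-o(1))\|g\|_*^2$, with $C$ independent of $m$. ∎

We shall complement $Y$ by approximate solutions. Let $\varphi$ be $C^3$ on each closed edge, and let $\psi_v\in\mathcal M_v\oplus\mathcal N_v$ satisfy $\psi_v(\infty)=\varphi(v)$. We define $F(\varphi,\psi)\in L^2(\Gamma^\varepsilon)$ as $\varphi(\varepsilon\,\cdot)$ plus the correction $\psi_v-\psi_v(\infty)$ on the segments $s<\ell$ at each $v$. Let $B_v$ be the integral operator of the form $\mathfrak b_v$. Its kernel is $\mathcal O(e^{-c(s+t)})$.

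**Lemma 2.7.** *Let $\|\varphi\|_{C^3}+\sum_v\|\psi_v\|_*\le1$ and $F=F(\varphi,\psi)$. Then, pointwise,*
$$AF=\frac{\varepsilon^2}2(\mathcal L\varphi)(\varepsilon\,\cdot)+\sum_v1_{\{s<\ell\}}\Big[(I-R_v)\psi_v+\varepsilon(I-R_v)(s\varphi'(v))+\frac\varepsilon2B_v\psi_v\Big]+\mathcal O(\varepsilon^3+\varepsilon^2e^{-cr}).\tag{2.11}$$
*The functions $(I-R_v)\psi_v$, $(I-R_v)(s\varphi'(v))$ and $B_v\psi_v$ are $\mathcal O(e^{-cs})$. Moreover, for any constant vector $a$,*
$$((I-R_v)(sa),\chi)=-\tfrac12\,a\cdot\chi(\infty)\qquad\text{for }\chi\in\mathcal N_v.\tag{2.12}$$

*Proof.* The decay follows from Lemma 2.3, because convolution with $J$ preserves affine functions. Since $F=\varphi(\varepsilon\,\cdot)+\mathcal O(e^{-cr})$, Lemma 2.5 gives
$$(V_1+V_2)F=\tfrac12\big((\lambda+\tfrac14\gamma_e^2)\varphi\big)(\varepsilon\,\cdot)+\mathcal O(\varepsilon+e^{-cr}).$$
Where $r\ge\ell/2$, Taylor's formula gives $F-J*F=-\frac12\varepsilon^2\varphi''(\varepsilon\,\cdot)+\mathcal O(\varepsilon^3)$, and all vertex terms are $\mathcal O(e^{-c/\varepsilon})$. So (2.11) holds there.

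Let $s<\ell/2$ on an edge at $v$. Points with parameter greater than $\ell$ contribute $\mathcal O(e^{-c/\varepsilon})$, on the graph as well as on the star. On $(0,\ell)$ we have
$$F^v=\psi_v+\varepsilon s\varphi'(v)+\rho,\qquad\rho(0)=\rho'(0)=0,\quad\rho_j''(s)=\varepsilon^2\varphi_j''(\varepsilon s).$$
The components $\rho_l$ with $l\ne j$ contribute $\mathcal O(\varepsilon^2e^{-cs})$ to $(R_v\rho)_j$. Expanding $\rho_j(t)$ to second order at $t=s$, we find
$$\rho_j-J*\rho_j=-\tfrac12\varepsilon^2\varphi_j''(\varepsilon s)+\mathcal O(\varepsilon^3+\varepsilon^2e^{-cs}),$$
where the last term accounts for the missing half-line $t<0$. Finally, $B_vF^v=B_v\psi_v+\mathcal O(\varepsilon e^{-cs})$. Inserting these relations into (2.10) gives (2.11).

To prove (2.12), put $\Phi=s_+-J*s_+$. This function decays exponentially and $\Phi''=\delta-J$, whence $\int\Phi\,ds=-\frac12$. For $t>0$,
$$(I-R_v)\big((s-t)_+a\big)=\Phi(s-t)\,a+\mathcal O(e^{-c(s+t)}).$$
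The function $f_t=(s-2(s-t)_++(s-2t)_+)a$ has compact support, so $((I-R_v)f_t,\chi)=(f_t,(I-R_v)\chi)=0$. Letting $t\to\infty$ yields (2.12). ∎

**Proposition 2.8.** *We have*
$$N(S,\lambda-C\varepsilon)\le\operatorname{ind}A-\nu\le N(S,\lambda+C\varepsilon).\tag{2.13}$$
*For every $f\in\ker A$ there is $\varphi\in Q$ such that*
$$\|f-\varphi(\varepsilon\,\cdot)\|\le C\|\varphi\|,\qquad|\mathfrak s_\lambda(\varphi,\chi)|\le C\varepsilon\|\varphi\|\|\chi\|_{H^1}\quad\text{for }\chi\in Q.\tag{2.14}$$

*Proof.* Let $X$ be the $\mathfrak s_\lambda$-orthogonal complement of $Q_0$ in $Q$. By Lemma 2.6, $Q=X\dotplus Q_0$, and $X$ consists of the $\varphi\in Q$ with $\mathcal L\varphi\in W$. Let $P_W$ be the orthogonal projection onto $W$. The map $\varphi\mapsto(P_W\varphi,(\varphi(v))_v)$ is an isomorphism of $X$ onto $W\oplus\bigoplus_v\mathcal R_v$, and its inverse depends continuously on $\lambda$. Hence the $L^2$ and $C^3$ norms are uniformly equivalent on $X$, and the projection $Q\to X$ is uniformly bounded in $H^1$.

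For $\varphi\in X$, put $F\varphi=F(\varphi,\psi^\varphi)$. Let $\mathcal M=\bigoplus_v\mathcal M_v$, which has dimension $\nu$ by (2.4). For $y\in\mathcal M$, put $Gy=F(\varphi_y,y)$, where $\varphi_y$ is affine on each edge and $\varphi_y(v)=y_v(\infty)$.

The space $Y$ is the kernel of the map $\Pi$ that assigns to $f$ the vector $P_Wf(\cdot/\varepsilon)$ and the functionals $\mathfrak t_v(\cdot,f^v)$ on $\mathcal M_v\oplus\mathcal N_v$. As $\varepsilon\to0$,
$$\Pi(F\varphi+Gy)\to\big(P_W(\varphi+\varphi_y),\,(\mathfrak t_v(\cdot,\psi^\varphi_v+y_v))_v\big)$$
uniformly on bounded sets. By Proposition 2.4, $\psi^\varphi$ ranges over all of $\bigoplus_v\mathcal N_v$. Since $\mathfrak t_v$ is positive definite on $\mathcal M_v\oplus\mathcal N_v$, the limit is an isomorphism of $X\oplus\mathcal M$ onto the target space of $\Pi$. So every element of $L^2(\Gamma^\varepsilon)$ is uniquely of the form
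$$F\varphi+Gy+g,\qquad\varphi\in X,\ y\in\mathcal M,\ g\in Y.$$

We compute the blocks of $A$ from (2.11). For $\varphi,\chi\in X$, we have $(I-R_v)\psi_v^\varphi=0$, and $(F\chi)^v=\psi_v^\chi+\mathcal O(\varepsilon s)\|\chi\|$ on $(0,\ell)$. By (2.12) and integration by parts,
$$\begin{aligned}(AF\varphi,F\chi)&=\frac\varepsilon2\Big[(\mathcal L\varphi,\chi)-\sum_v\varphi'(v)\cdot\chi(v)+\sum_v\mathfrak b_v(\psi_v^\varphi,\psi_v^\chi)\Big]+\mathcal O(\varepsilon^2)\|\varphi\|\|\chi\|\\&=\frac\varepsilon2\,\mathfrak s_\lambda(\varphi,\chi)+\mathcal O(\varepsilon^2)\|\varphi\|\|\chi\|.\end{aligned}\tag{2.15}$$
Next, $\|AF\varphi\|_{L^1}\le C\varepsilon\|\varphi\|$, and the term $(\mathcal L\varphi)(\varepsilon\,\cdot)$ is orthogonal to $Y$. Together with (2.9), this gives
$$|(AF\varphi,Gy+g)|\le C\varepsilon\|\varphi\|(\|y\|_*+\|g\|_*).\tag{2.16}$$
Since $(I-R_v)y_v$ decays exponentially, (2.3) with $f=y_v$ extends to all test functions of finite norm $\|\cdot\|_*$. In particular, $((I-R_v)y_v,g^v)=0$ for $g\in Y$. Thus (2.9) and (2.11) give
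$$(AGy,Gy)=\sum_v((I-T_v)y_v,y_v)_*+\mathcal O(\varepsilon)\|y\|_*^2\le-c\|y\|_*^2,$$
$$|(AGy,g)|\le C\varepsilon^{1/2}\|y\|_*\|g\|_*.$$

Equip $Z=G\mathcal M\dotplus Y$ with the Hilbert norm $(\|y\|_*^2+\|g\|_*^2)^{1/2}$. By the last two estimates and Lemma 2.6, the form of $A$ on $Z$ has index $\nu$ and is represented by an operator with uniformly bounded inverse. By (2.16), for each $\varphi\in X$ there is a unique $z_\varphi\in Z$ with $A(F\varphi+z_\varphi)\perp Z$, and $\|z_\varphi\|_Z\le C\varepsilon\|\varphi\|$. Define on $X$ the form
$$\mathfrak a(\varphi,\chi)=\frac2\varepsilon\big(A(F\varphi+z_\varphi),F\chi+z_\chi\big).$$
Then $\operatorname{ind}A=\nu+\operatorname{ind}\mathfrak a$, and (2.15) and (2.16) yield
$$|\mathfrak a(\varphi,\chi)-\mathfrak s_\lambda(\varphi,\chi)|\le C_1\varepsilon\|\varphi\|\|\chi\|.\tag{2.17}$$
This gives the upper bound in (2.13). For $\varphi\in X$, $\varphi_0\in Q_0$ and small $\varepsilon$,
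$$\mathfrak s_\lambda[\varphi+\varphi_0]+2C_1\varepsilon\|\varphi+\varphi_0\|^2\ge\mathfrak s_\lambda[\varphi]+C_1\varepsilon\|\varphi\|^2+(c-2C_1\varepsilon)\|\varphi_0\|^2\ge\mathfrak a[\varphi].$$
This gives the lower bound.

If $Af=0$, then $f=F\varphi+z_\varphi$ with $\mathfrak a(\varphi,\cdot)=0$. By (2.9), $\|z_\varphi\|\le C\varepsilon^{-1}\|z_\varphi\|_Z\le C\|\varphi\|$, which proves the first estimate in (2.14). The second follows from (2.17), since $\mathfrak s_\lambda(\varphi,\cdot)$ vanishes on $Q_0$. ∎

*Proof of Theorem 1.* Take $\Lambda>|\mu_n|+1$. Applying (2.8) and (2.13) with $\lambda=\mu_n\pm2C\varepsilon$, we see that $\lambda_{\nu+n}(\beta)$ exists for large $\beta$ and satisfies (1.6).

Let $-k^2<-1$ be an eigenvalue of $\bigoplus_vH(\Sigma_v)$ of multiplicity $m_0$. Transplant the elements of $\bigoplus_v\ker(I-R_{\Sigma_v,k})$ to the segments $s<\ell$ of $\Gamma^\varepsilon$. They decay exponentially by Lemma 2.3. The kernel comparison of Lemma 2.5, with $J(k\,\cdot)$ in place of $J$, shows that the resulting functions $f$ satisfy $\|f-R_{\Gamma^\varepsilon,k}f\|\le C\varepsilon\|f\|$. Put $u=P_kf$, and let $q$ be the form of $H(\Gamma^\varepsilon)$. The proof of Lemma 2.1 gives
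$$\|\nabla u\|^2+k^2\|u\|^2=2(R_{\Gamma^\varepsilon,k}f,f)\ge\|f\|^2,$$
$$|q(u,w)+k^2(u,w)|=2|(f-R_{\Gamma^\varepsilon,k}f,\iota w)|\le C\varepsilon\|u\|_{H^1}\|w\|_{H^1}.$$
By the spectral theorem and the last claim of Lemma 2.1, $H(\Gamma^\varepsilon)$ has at least $m_0$ eigenvalues within $C\varepsilon$ of $-k^2$. In this way we find $\nu$ eigenvalues below $-1-c$. By (1.6) there are no others, and (1.5) follows.

The kernel of $\mathcal J_\beta^*\mathcal J_\beta$ is $\varepsilon^{-1}J_2((x-y)/\varepsilon)$, where $J_2$ is the convolution of $J$ with itself in $\mathbb R^2$. This function is radial, positive, bounded and exponentially decaying. Its integral over a line through the origin is $\frac1{2\pi}\int4(1+p^2)^{-2}dp=1$. Hence $\mathcal J_\beta^*\mathcal J_\beta$ is uniformly bounded by the Schur test. It converges to $I$ on continuous functions vanishing near the vertices, and therefore strongly.

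Let $u$ be a normalized eigenfunction for $\lambda_{\nu+n}(\beta)=-k^2\varepsilon^{-2}$, and let $f$ be its trace on $\Gamma$. We have $\|\varphi(\varepsilon\,\cdot)\|=\varepsilon^{-1/2}\|\varphi\|$. So (1.6), (2.14) and the spectral theorem for $S$ give
$$\operatorname{dist}(f,\ker(S-\mu_n))\le C\varepsilon^{1/2}\|f\|.$$
The function $u$ is a multiple of $(-\Delta+\varepsilon^{-2})(-\Delta+k^2\varepsilon^{-2})^{-1}\mathcal J_\beta f$, and the operator in front of $\mathcal J_\beta$ is $I+\mathcal O(\varepsilon^2)$. Thus $u=\mathcal J_\beta\varphi+o(1)$ with $\varphi\in\ker(S-\mu_n)$ bounded. Orthonormal eigenfunctions give asymptotically orthonormal vectors $\varphi$. Let $P$ be the projection onto $\ker(S-\mu_n)$. It follows that the spectral projection of $H_\beta+\frac14\beta^2$ for the eigenvalues tending to $\mu_n$ is $\mathcal J_\beta P\mathcal J_\beta^*+o(1)$ in norm.

Fix a large $M\notin\sigma(S)$. The spectrum above $M$ contributes $\mathcal O(M^{-1})$ to both terms in (1.7). The first $\nu$ eigenvalues contribute $\mathcal O(\beta^{-2})$. The difference of the remaining finite sums tends to zero. Since $M$ is arbitrary, (1.7) follows. ∎

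## 3. Proof of Theorem 2

By Lemma 2.3 and Proposition 2.4, a star is resonant if and only if $1$ is an eigenvalue of $T_\Sigma$. We first continue this operator to complex angles.

**Proposition 3.1.** *The family $T_\Sigma$ extends to a holomorphic family $T(z)$, $z\in\Theta_d+i\mathbb R^d$, of Hilbert–Schmidt operators in the complexification of $\mathcal E^d$. For every $\theta\in\Theta_d$,*
$$\|T(\theta+i\tau(1,2,\dots,d))\|_{\rm HS}\to0\qquad\text{as }\tau\to\infty.$$

*Proof.* Let $\zeta=a+ib$ with $0<a<2\pi$. Put $w=\sin(\zeta/2)$ and $\alpha=\arg w$. Then $\operatorname{Re}w=\sin\frac a2\cosh\frac b2$ and $|w|\le\cosh\frac b2$, so $\cos\alpha\ge\sin\frac a2$. The number
$$\rho_\zeta(s,t)^2=(s-t)^2+4st\,w^2$$
has its argument between $0$ and $2\alpha$. Its modulus is at least
$$\operatorname{Re}(e^{-i\alpha}\rho_\zeta^2)=\big((s-t)^2+4st|w|^2\big)\cos\alpha.$$
Hence the principal square root is holomorphic in $\zeta$, and
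$$\operatorname{Re}\rho_\zeta(s,t)\ge\big(\sin\tfrac a2\big)^{5/2}\big((s-t)^2+4st\cosh^2\tfrac b2\big)^{1/2}\ge\big(\sin\tfrac a2\big)^{5/2}(s+t).\tag{3.1}$$
We define $T(z)$ by giving the entries $(j,l)$ and $(l,j)$ of its form the kernel $\pi^{-1}K_0(\rho_{z_l-z_j})$ for $j<l$. We have $|K_0(\rho)|\le K_0(\operatorname{Re}\rho)$. By (3.1), these kernels multiplied by $(1+s)(1+t)$ have a square-integrable majorant, which is independent of $\operatorname{Im}z$ and locally uniform in $\operatorname{Re}z$. In view of (2.1), $T(z)$ is holomorphic. Along the stated ray the kernels tend to zero pointwise by (3.1), and dominated convergence applies. ∎

*Proof of Theorem 2.* Part (i) is contained in Proposition 2.4.

(ii) The regularized determinant $\det_2(I-T(z))$ is holomorphic on the connected set $\Theta_d+i\mathbb R^d$. It tends to $1$ along the ray in Proposition 3.1, so it cannot vanish identically on $\Theta_d$. Its zeros in $\Theta_d$ are exactly the resonant stars.

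(iii) For two rays with opening $\theta$, the operator $T_\Sigma$ acts on the vectors $(f,\pm f)$ as $\pm T_\theta$, where
$$(T_\theta f,f)_*=\frac2{\pi^2}\int_0^\infty\cosh((\pi-\theta)\tau)\,\tilde f(\tau)^2\,d\tau,\qquad f\in\mathcal E.\tag{3.2}$$
This is (2.6), extended to $\mathcal E$ by density. The extension is legitimate because $|K_{i\tau}|\le K_0$, so that $f\mapsto\tilde f(\tau)$ is continuous on $\mathcal E$. Thus $T_\theta\ge0$, and every element of $\mathcal N(\Sigma)$ has the form $(f,f)$. By Proposition 2.4, whenever $1$ is an eigenvalue of $T_\theta$, it is simple and $\mathcal R(\Sigma)=\mathbb R(1,1)$.

Let $\kappa_0(\theta)\ge\kappa_1(\theta)\ge\dots$ be the eigenvalues of $T_\theta$. They are continuous on $(0,\pi]$. By (3.2) and the min-max principle, they are strictly decreasing where they are positive. For the straight line we have $H(\Sigma)\ge-1$, and the constants solve (1.2). Hence $\kappa_0(\pi)=1>\kappa_1(\pi)$.

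There are subspaces of $H^1_0(\mathbb R_+)$ of any finite dimension on which $\|f\|_*^2\le\frac12\|f'\|^2\le\frac13\|f\|^2$. On such a subspace,
$$(T_\theta f,f)_*\to\|f\|^2-\|f\|_*^2\ge2\|f\|_*^2\qquad\text{as }\theta\to0.$$
So each $\kappa_n(\theta)$ exceeds $1$ for small $\theta$, and there is a unique $\vartheta_n$ with $\kappa_n(\vartheta_n)=1$. By simplicity, the $\vartheta_n$ are strictly decreasing. They tend to zero because each $T_\theta$ is compact. The number of eigenvalues of $H(\Sigma)$ is given by (2.4) and (i).

(iv) The operator for the first two rays is a compression of $T_\Sigma$. By (iii), $\dim\mathcal M(\Sigma)\to\infty$ along the path. This dimension is constant near every non-resonant star, so every tail of the path contains a resonant one. ∎

**Remark 3.2.** At a free end we have $T_\Sigma=0$, which gives the Dirichlet condition. At a vertex of degree two with opening $\pi$, the kernel in (1.3) vanishes, so $\varphi$ and its derivative pass through continuously. Theorem 1 therefore covers the loops of [8] and the arcs of [7].

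At a corner with opening $\vartheta_n$, $n\ge1$, the conditions are
$$\varphi_1(v)=\varphi_2(v),\qquad\varphi_1'(v)+\varphi_2'(v)=b\,\varphi_1(v),$$
where $b$ is linear in $\gamma_1,\gamma_2$. Consider a closed curve with one such corner and one right angle. A nonnegative Dirichlet ground state violates the second condition, so $\mu_1$ lies strictly below the Dirichlet value. Thus the conclusion of [1, Theorem 1.2] fails for this curve, and the openings $\vartheta_n$ are also resonant in the sense of [1].

**Remark 3.3.** The curvature term in (1.4) does not vanish in general. Take $\theta_j=j\pi/3$, $j\in\mathbb Z_6$. This star describes the solvable three-body problem of McGuire [15]. Let the vector $(a_j)$ belong to
$$\mathcal R_0=\operatorname{span}\{(1)_j,\ (\cos\theta_j)_j,\ (\sin\theta_j)_j\}.$$
In the sector between the rays $j$ and $j+1$, let $\xi$ and $\eta$ be the distances to these rays, and put
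$$u=a_je^{-\xi}+a_{j+1}e^{-\eta}-(2a_{j+1}+a_{j-1})e^{-\xi-\eta}.$$
Then $\Delta u=u$ in each sector, since $\nabla\xi\cdot\nabla\eta=-\frac12$. On $\mathcal R_0$ we have $2a_{j+1}+a_{j-1}=2a_j+a_{j+2}$. It follows that $u$ is continuous, with traces
$$f_j(s)=a_j-(a_{j+1}+a_{j-1})e^{-\sqrt3s/2}.$$
Across the $j$th ray, the derivative along $n_j$ has the jump $-2f_j$ and the mean value $g_j=\frac12(a_{j+1}-a_{j-1})e^{-\sqrt3s/2}$. So $f\in\mathcal N(\Sigma)$, and (1.3) gives
$$\mathfrak b_v[f]=-2\sum_j\gamma_j\int_0^\infty s^2f_jg_j\,ds=-\frac2{3\sqrt3}\sum_j\gamma_j(a_{j+1}-a_{j-1})(8a_j-a_{j+1}-a_{j-1}).$$
The remaining symmetry classes are $f_j=e^{ij\alpha}f_0$ with $\alpha=\pm\frac{2\pi}3,\pi$. On them, by (2.6), $\mathfrak t_\Sigma$ is a positive multiple of
$$\int_0^\infty\Big(\frac{\sinh\pi\tau\,\sinh(\pi\tau/3)}{\cosh(\pi\tau/3)-\cos\alpha}-\cosh\pi\tau\Big)|\tilde f_0|^2\,d\tau\le0.$$
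Hence $\mathcal R(\Sigma)=\mathcal R_0$. The limit coupling at this vertex is neither the Dirichlet nor the Kirchhoff one.

## 4. Proof of Theorem 3

By monotonicity in $\beta$ and $E$, it suffices to consider large $\beta$ and $E=\varepsilon^{-2}(p^2-1)$ with $0\le p\le1$. We have to show that the form
$$\mathfrak q[U]=\|\nabla U\|^2+(1-p^2)\|U\|^2-2\int_{\Gamma^\varepsilon}U^2\,dS,\qquad U\in H^1(\mathbb R^2),$$
has index $pL/(\pi\varepsilon)+\mathcal O(1)$, uniformly in $p$.

We start with a transverse estimate. Fix an even $\zeta\in C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Let $\chi_h$ be the function $e^{-|u|}\zeta(u/h)$ normalized in $L^2$, so that $\|\partial_h\chi_h\|=\mathcal O(e^{-h/2})$. On $H^1((-h,h))$, put
$$\mathfrak p_h[w]=\|w'\|^2-2w(0)^2-\frac1{4h}\big(w(h)^2+w(-h)^2\big).$$

**Lemma 4.1.** *For large $h$ we have $\mathfrak p_h[\chi_h]=-1+\mathcal O(e^{-h/2})$. Moreover, with $\varphi=(w,\chi_h)$,*
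$$\mathfrak p_h[w]\ge-\varphi^2+h^{-2}\|w-\varphi\chi_h\|^2-Ce^{-h/2}\|w\|^2.$$

*Proof.* If $w(0)=0$, then $w(h)^2+w(-h)^2\le h\|w'\|^2$, so $\mathfrak p_h[w]\ge\frac34\|w'\|^2\ge h^{-2}\|w\|^2$. Hence the second eigenvalue of the associated operator $D_h$ is at least $h^{-2}$. The function $\chi_h$ lies in its domain, and $\|(D_h+1)\chi_h\|=\mathcal O(e^{-h/2})$. Therefore the first eigenvalue is $-1+\mathcal O(e^{-h/2})$, and its eigenprojection differs from the projection onto $\chi_h$ by $\mathcal O(e^{-h/2})$. Both claims follow. ∎

For the edge $x_e(s)=\varepsilon^{-1}\Gamma_e(\varepsilon s)$ of length $\ell_e=L_e/\varepsilon$, put
$$h(s)=\delta\min\{s,\ell_e-s\},\qquad\Omega_e=\{x_e(s)+un_e(\varepsilon s);\ |u|<h(s)\}.$$
Since the tangents at each vertex are distinct, the distance from $x_e(s)$ to the other edges is at least $c\min\{s,\ell_e-s\}$. So for small $\delta$, independent of $\varepsilon$, the sets $\Omega_e$ are disjoint and $(s,u)$ are coordinates on them. Their Jacobian $g=1-\varepsilon u\gamma_e(\varepsilon s)$ lies in $[\frac12,\frac32]$. The contribution of $\Omega_e$ to $\mathfrak q[U]$ is
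$$\iint\big(g^{-1}U_s^2+gU_u^2+(1-p^2)gU^2\big)du\,ds-2\int U(s,0)^2\,ds.\tag{4.1}$$
Let $I_e=\{s;\ h(s)>h_0\}$ and $\eta(s)=\varepsilon+e^{-h(s)/4}$. We choose first $\delta$ small, then $h_0$ large, and then $\varepsilon$ small. We define
$$\mathfrak y_e^\pm[\varphi]=\int_{I_e}\big((1\pm C_0\eta)\varphi'^2-(p^2\mp C_0\eta^2)\varphi^2\big)ds,\qquad\varphi\in H^1_0(I_e).$$

**Proposition 4.2.** *There is $C_0$, independent of $\delta$ and $h_0$, such that*
$$\sum_e\operatorname{ind}\mathfrak y_e^+\le\operatorname{ind}\mathfrak q\le\sum_e\operatorname{ind}\mathfrak y_e^-+\mathcal O(1).$$

*Proof.* Write $\chi=\chi_{h(s)}(u)$. For the first inequality, insert $U=\varphi(s)\chi$ into (4.1). Since $\chi$ is even in $u$, the terms without $U_s$ give
$$\int(\mathfrak p_h[\chi]+1-p^2)\varphi^2\,ds=\int(-p^2+\mathcal O(\eta^2))\varphi^2\,ds.$$
Since $\|\partial_s\chi\|\le C\eta^2$, we also have $\int g^{-1}U_s^2\,du\le(1+C\eta)\varphi'^2+C\eta^2\varphi^2$. Hence $\mathfrak q[U]\le\mathfrak y^+_e[\varphi]$. The supports belonging to different edges are disjoint, so the first inequality follows.

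For the second one, we discard the nonnegative contribution of the complement of $\bigcup_e\Omega_e$. In the coordinates $(s,u)$, the part of $\Omega_e$ where $h<h_0$ consists of two triangles of fixed shape and size. On each of them, (4.1) is at least $\frac12\iint(U_s^2+U_u^2)-2\int U(s,0)^2$. This form is independent of $\varepsilon$ and $p$, and it has finite index by compactness of the trace.

For $s\in I_e$, put $w=g^{1/2}U$ and $\varphi(s)=\int\chi w\,du$. Integration by parts gives
$$\int gU_u^2\,du=\int\Big(w_u^2-\frac{g_u^2}{4g^2}w^2\Big)du-\Big[\frac{g_u}{2g}w^2\Big]_{-h}^h.$$
Here $|g_u/2g|\le C\varepsilon\le1/(4h)$, because $\varepsilon h\le\delta L_e$. By Lemma 4.1 and $p\le1$, the terms of (4.1) without $U_s$ are, for each $s$, at least
$$-p^2\varphi^2+h^{-2}\|w-\varphi\chi\|^2-C\eta^2\|w\|^2.$$
Furthermore,
$$\varphi'=\int\chi g^{1/2}U_s\,du+\int\Big(\partial_s\chi+\frac{g_s}{2g}\chi\Big)w\,du.$$
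The second integral is $\mathcal O(\eta^2)\|w\|$, and $\int\chi^2g^2\,du=1+\mathcal O(\varepsilon^2)$. The Cauchy–Schwarz inequality therefore gives
$$\int g^{-1}U_s^2\,du\ge(1-C\eta)\varphi'^2-C\eta^2\|w\|^2.$$
We have $\|w\|^2=\varphi^2+\|w-\varphi\chi\|^2$. Since $h\eta\le\delta L_e+he^{-h/4}$ is small, the term $h^{-2}\|w-\varphi\chi\|^2$ absorbs the errors containing $w-\varphi\chi$. So this part of (4.1) is at least the integral defining $\mathfrak y_e^-[\varphi]$, now with $\varphi\in H^1(I_e)$. Passing to $H^1_0(I_e)$ lowers the index by at most two. ∎

*Proof of Theorem 3.* For $\varphi\in H^1_0(I_e)$, integration by parts on each half of $I_e$ gives
$$\int_{I_e}e^{-h/2}\varphi^2\,ds\le16\delta^{-2}\int_{I_e}e^{-h/2}\varphi'^2\,ds.$$
If $32\delta^{-2}e^{-h_0/4}\le1$, it follows that $\int\eta^2\varphi^2\le\int(\eta\varphi'^2+2\varepsilon^2\varphi^2)$. Thus Proposition 4.2 remains true with $\mathfrak y_e^\pm$ replaced by
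$$\int_{I_e}\big(a_\pm\varphi'^2-(p^2\mp2C_0\varepsilon^2)\varphi^2\big)ds,\qquad a_\pm=1\pm2C_0\eta\in[\tfrac12,2].\tag{4.2}$$
Put $\varrho=(p^2\mp2C_0\varepsilon^2)_+^{1/2}=p+\mathcal O(\varepsilon)$. If $\varrho=0$, the index of (4.2) is zero and $p\ell_e=\mathcal O(1)$. Otherwise, by Sturm's theorem, the index is the number of zeros in $I_e$ of the solution of $-(a_\pm\varphi')'=\varrho^2\varphi$ that vanishes at the left end. The Prüfer angle defined by $\tan\alpha=\varrho\varphi/(a_\pm\varphi')$ satisfies
$$\alpha'=\varrho\,(a_\pm^{-1}\cos^2\alpha+\sin^2\alpha)=\varrho\,(1+\mathcal O(\eta)).$$
Since $\int_{I_e}\eta\,ds=\mathcal O(1)$ and $|I_e|=L_e/\varepsilon+\mathcal O(1)$, the index of (4.2) is $pL_e/(\pi\varepsilon)+\mathcal O(1)$ for both signs, uniformly in $p$. Summing over the edges and using $p/\varepsilon=\sqrt{\beta^2/4+E}$, we obtain (1.8). ∎
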